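\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of the central limit theorem\\
for the random assignment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mordant recently proved that the optimal cost \(C_n\) of the
\(n\times n\) assignment problem with independent uniform costs satisfies
\[
 \sqrt n\{C_n-\zeta(2)\}\ \Longrightarrow\
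 \mathcal N\bigl(0,4\zeta(2)-4\zeta(3)\bigr).
\]
We deduce this from the classical central limit theorem for independent,
identically distributed variables.  For exponential costs with one
additional column, a change of time turns the ordered dual potentials
into the birth and death times of \(n\) independent individuals.  The
optimal cost is then exactly the integral of a ratio of two counts, and
one second-moment bound linearizes this ratio.  The same potentials
control the passage to uniform costs.
\end{abstract}

\section{Introduction}

Given independent \({\rm Unif}[0,1]\) costs \(Y_{ij}\),
\(1\le i,j\le n\), write
\[
 C_n=\min_\sigma\sum_{i=1}^nY_{i,\sigma(i)},
\]
where \(\sigma\) runs over the permutations of \(\{1,\ldots,n\}\).  Let
\(C_n^{\rm exp}\) be the same minimum for mean-one exponential costs.
This paper gives a short, self-contained proof of the main theorem of
\cite{Mordant2026}.

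\begin{theorem}[Mordant]\label{thm:main}
As \(n\to\infty\),
\[
 \sqrt n\{C_n-\zeta(2)\}\Longrightarrow
 \mathcal N\bigl(0,4\zeta(2)-4\zeta(3)\bigr).
\]
\end{theorem}

The proof gives the same limit for \(C_n^{\rm exp}\).  Beyond calculus
and basic probability, it uses only linear-programming duality and the
central limit theorem for i.i.d.\ variables of finite variance.

\subsection{AI disclosure}

The argument and the text were produced by Claude, an AI model.  No
simulation or formal verification was carried out.
Remark~\ref{rem:check} tests the main identity against an exact formula
obtained elsewhere by a different method.

\subsection{History of the problem}

The limit \(\zeta(2)\) was predicted by M\'ezard and Parisi
\cite{MezardParisi1985} and established by Aldous \cite{Aldous2001}.
Parisi's formula \(\E C_n^{\rm exp}=\sum_{k\le n}k^{-2}\) then received
two independent proofs, by Linusson and W\"astlund
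\cite{LinussonWastlund2004} and by Nair, Prabhakar and Sharma
\cite{NairPrabhakarSharma2005}.  The second proof deletes one column at
a time from a rectangular matrix and shows that the resulting optima,
once sorted, have independent exponential increments.  These optima are
our column potentials, up to a common shift.  Descriptions of the mean
by urn processes, which are close in spirit to our birth and death
times, go back to Buck, Chan and Robbins \cite{BuckChanRobbins2002}.

For the fluctuations, W\"astlund identified the asymptotic variance of
\(C_n^{\rm exp}\) \cite{Wastlund2010}.  He later found a recursion for
its moment-generating function, together with a conjecture on the zeros
that would imply normality \cite{Wastlund2026}.  Cao obtained a Gaussian
limit for a diluted problem \cite{Cao2021}.  Mordant's proof of
Theorem~\ref{thm:main} works directly with uniform costs
\cite{Mordant2026}.  It computes the density of a dual solution,
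approximates it twice in total variation, and combines a limit theorem
for the rows with another for the potential field.

Several ingredients below are borrowed, although we prove them all.
From \cite{Mordant2026} we take the unit-Jacobian change of variables
along a tree of tight constraints, the sum of hinge functions
\(\Lambda\), and the observation that sorting the potentials makes the
admissible edges nested.  For exponential costs and one more column than
rows, D'Ambrosio describes the joint law of the potentials and the tree
in his work on the asymmetric traveling salesman problem
\cite[Section~5.2]{DAmbrosio2026}.  Our formula \eqref{eq:fixed-tree} is
a form of that law.  The transportation problem in
Lemma~\ref{lem:certificate} is classical \cite{KleeWitzgall1968}, and
trees formed by optimal matchings are also studied in
\cite{CaraccioloSicuroSportiello2026}.  Lemma~\ref{lem:trees} adapts
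Pitman's double-counting proof of Cayley's formula \cite{Pitman1999}.
What we believe to be new is the representation by i.i.d.\ pairs in
Proposition~\ref{prop:representation}, and the proof of
Theorem~\ref{thm:main} from it.

\subsection{Proof outline and strategy}

Let \(X_{ij}\), \(1\le i\le n\), \(0\le j\le n\), be independent
mean-one exponentials.  We realize \(C_n^{\rm exp}\) on the columns
\(1,\ldots,n\), and \(C_n\) on the same columns through the usual
coupling \(Y_{ij}=1-e^{-X_{ij}}\).  Let \(M_n\) be the least \(X\)-cost
of assigning the \(n\) rows to distinct columns when all \(n+1\) columns
are available.

Section~\ref{sec:dual} constructs dual potentials for this rectangular
problem, uses them to compare \(C_n\) with \(M_n\), and computes their
density.  Section~\ref{sec:time} recognizes that density after a change
of time.  Consider \(n\) independent individuals, each born at a
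mean-one exponential time and living for an independent mean-one
exponential duration.  For every \(n\),
\begin{equation}\label{eq:intro}
 M_n\stackrel d=\int_0^\infty
 \frac{\#\{\text{individuals alive at time }s\}}
      {1+\#\{\text{individuals born by time }s\}}\dd s .
\end{equation}
By the law of large numbers the integrand tends to
\(se^{-s}/(1-e^{-s})\), whose integral is \(\zeta(2)\).
Section~\ref{sec:fluct} expands the ratio to first order, which leaves
an i.i.d.\ average and an error of order \(\log n/n\).
Section~\ref{sec:completion} concludes.

\section{The dual tree and its exact density}\label{sec:dual}

\subsection{A unique certificate of optimality}

By a \emph{tree} we mean a list \(T=(T_1,\ldots,T_n)\) of two-element
sets that are the edges of a spanning tree on the columns
\(\{0,\ldots,n\}\).  Thus the edges are labeled by the rows.  A
\emph{certificate} consists of a tree \(T\) and real potentials
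\(u=(u_1,\ldots,u_n)\), \(v=(v_0,\ldots,v_n)\) such that
\begin{equation}\label{eq:certificate}
 \min_jv_j=0,\qquad
 X_{ij}=u_i-v_j\quad(j\in T_i),\qquad
 X_{ij}>u_i-v_j\quad(j\notin T_i).
\end{equation}

\begin{lemma}[Unique certificate]\label{lem:certificate}
Almost surely there is exactly one certificate.  It satisfies
\begin{equation}\label{eq:cost}
 M_n=\sum_{i=1}^nu_i-\sum_{j=0}^nv_j,\qquad C_n^{\rm exp}=M_n+v_0 .
\end{equation}
\end{lemma}

\begin{proof}
Minimize \(\sum_{i,j}X_{ij}x_{ij}\) over the nonnegative matrices \(x\)
with row sums \(n+1\) and column sums \(n\).  The feasible set is
compact and contains the all-ones matrix.  Linear-programming duality
gives an optimal \(x\) and potentials with \(X_{ij}\ge u_i-v_j\), with
equality whenever \(x_{ij}>0\).  Shift all potentials by one constant so
that \(\min_jv_j=0\).

The pairs \((i,j)\) at which equality holds form a bipartite graph on
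the \(2n+1\) rows and columns.  A cycle would force an alternating sum
of distinct entries of \(X\) to vanish.  So almost surely the graph is a
forest and has at most \(2n\) edges.  Every row has degree at least two,
because its sum is \(n+1\) while \(x_{ij}\le n\).  Hence every row has
degree exactly two and the graph is connected.  Taking \(T_i\) to be the
two neighbors of row \(i\) gives a certificate.

Now take any certificate and put \(S=\sum_iu_i-\sum_jv_j\).  By
\eqref{eq:certificate}, an assignment that omits column \(k\) costs at
least \(S+v_k\).  Equality is attained by assigning each row \(i\) to
the endpoint of \(T_i\) that is farther from \(k\) in \(T\).  Thus
\(S+v_k\) is the optimal cost without column \(k\).  Minimizing over
\(k\), and then taking \(k=0\), gives \eqref{eq:cost}.  It also follows
that \(X\) determines \(v\).  Then \(X\) determines
\(u_i=\min_j(X_{ij}+v_j)\), and finally \(T\).
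\end{proof}

\subsection{From exponential to uniform costs}

Put \(\delta_n=\max_iu_i\).

\begin{lemma}[Comparison of costs]\label{lem:comparison}
Almost surely,
\[
 e^{-\delta_n}M_n\le C_n\le C_n^{\rm exp}\le M_n+\delta_n .
\]
\end{lemma}

\begin{proof}
The middle inequality holds because \(Y_{ij}\le X_{ij}\).  Column \(0\)
belongs to some \(T_i\), so \(v_0\le u_i\le\delta_n\), and
\eqref{eq:cost} gives the last inequality.  For the first, note that
\(z=(u_i-v_j)_+\) is at most \(X_{ij}\) and at most \(\delta_n\).
Therefore
\[
 Y_{ij}\ge1-e^{-z}\ge ze^{-z}\ge e^{-\delta_n}(u_i-v_j).
\]
Summing along any permutation gives
\(C_n\ge e^{-\delta_n}(M_n+v_0)\ge e^{-\delta_n}M_n\).
\end{proof}

\subsection{Summing over trees}

\begin{lemma}[Nested tree count]\label{lem:trees}
Let \(1\le m_1\le\cdots\le m_n\le n+1\) be integers.  The number of
trees with \(T_i\subset\{0,\ldots,m_i-1\}\) for every \(i\) is
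\[
 \frac1{n+1}\prod_{i=1}^nm_i(m_i-i)_+ .
\]
\end{lemma}

\begin{proof}
Choose one of the \(n+1\) vertices as a root and direct all edges away
from it.  Rooted trees correspond in this way to lists of \(n\) arrows
that form no undirected cycle and have distinct heads.  Build such a
list in order.  The first \(i-1\) arrows lie in \(\{0,\ldots,m_i-1\}\)
and divide this set into \(m_i-i+1\) components.  Each component is a
tree, so exactly one of its vertices is not yet a head.  The \(i\)-th
arrow may start at any of the \(m_i\) vertices, and must end at the
available vertex of one of the \(m_i-i\) other components.  Multiply
these numbers of choices and divide by the number of roots.
\end{proof}

Let
\[
 \mathcal W=\{(u,v)\in\R^n\times\R^n:
 0<u_1<\cdots<u_n,\ 0<v_1<\cdots<v_n\}.
\]
For a point of \(\mathcal W\), set \(v_0=0\) and
\[
 \Lambda(x)=\sum_{j=0}^n(x-v_j)_+,\qquad
 m_i=\#\{0\le j\le n:v_j<u_i\}.
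\]

\begin{proposition}[Law of the ordered potentials]\label{prop:density}
Sort the row potentials and the column potentials of the certificate
separately, and discard the smallest column potential, which is zero.
The resulting vector lies in \(\mathcal W\) almost surely and has
density
\begin{equation}\label{eq:density}
 (n!)^2\prod_{i=1}^nm_i(m_i-i)_+\,e^{-\Lambda(u_i)} .
\end{equation}
\end{proposition}

\begin{proof}
Fix a tree \(T\) and a column \(k\), and set \(v_k=0\).  The equations
\(X_{ij}=u_i-v_j\), \(j\in T_i\), define a linear map from the other
\(2n\) potentials to \(2n\) entries of \(X\).  We invert it by walking
along the tree from \(k\), adding and subtracting entries.  The map and
its inverse both have integer matrices, so the determinant is \(\pm1\).
As there are finitely many pairs \((T,k)\), it follows in particular
that ties among the potentials have probability zero.

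Take \(k=0\) and \((u,v)\in\mathcal W\).  An entry with \(j\in T_i\) has
density \(e^{-(u_i-v_j)}\1_{\{v_j<u_i\}}\) at the value required by
\eqref{eq:certificate}.  An entry with \(j\notin T_i\) satisfies its
inequality with probability \(e^{-(u_i-v_j)_+}\).  By independence, the
probability that the certificate has tree \(T\), has \(v_0=0\), and has
its other potentials in a given Borel subset of \(\mathcal W\) is the
integral over that subset of
\begin{equation}\label{eq:fixed-tree}
 \prod_{i=1}^ne^{-\Lambda(u_i)}\,
 \1_{\{T_i\subset\{0,\ldots,m_i-1\}\}} .
\end{equation}
Since the certificate is unique, different trees give disjoint events,
and Lemma~\ref{lem:trees} evaluates the sum over \(T\).  The law of
\(X\) is invariant under permutations of the rows and of the columns, so
all \(n!\,(n+1)!\) orderings of the potentials contribute equally.
Multiplying by this number gives \eqref{eq:density}.
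\end{proof}

\section{Independent births and deaths}\label{sec:time}

Let \((B_i,D_i)\), \(i\ge1\), be i.i.d.\ pairs with density
\(e^{-d}\1_{\{0<b<d\}}\).  Equivalently, the birth time \(B_i\) and the
lifetime \(D_i-B_i\) are independent mean-one exponentials.  Put
\[
 A(s)=\sum_{i=1}^n\1_{\{B_i\le s<D_i\}},\qquad
 N(s)=1+\sum_{i=1}^n\1_{\{B_i\le s\}} .
\]

\begin{proposition}[Exact representation]\label{prop:representation}
For every \(n\ge1\),
\begin{equation}\label{eq:representation}
 (M_n,\delta_n)\stackrel d=
 \left(\int_0^\infty\frac{A(s)}{N(s)}\dd s,\
 \int_0^{\max_{i\le n}D_i}\frac{\dd s}{N(s)}\right).
\end{equation}
\end{proposition}

\begin{proof}
\emph{The change of time.}
Let \((u,v)\in\mathcal W\) be the ordered potentials.  The function
\(\Lambda\) is an increasing bijection of \([0,\infty)\), with slope
\(j\) on \((v_{j-1},v_j)\) and slope \(n+1\) beyond \(v_n\).  Define
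\[
 d_i=\Lambda(u_i),\qquad b_j=\Lambda(v_j).
\]
Then \(b_0=0\) and \(b_j-b_{j-1}=j(v_j-v_{j-1})\).  For fixed \(v\), the
coordinate \(d_i\) depends only on \(u_i\), with derivative \(m_i\)
almost everywhere.  Hence \((u,v)\mapsto(d,b)\) is a piecewise linear
bijection of \(\mathcal W\) with Jacobian \(n!\prod_im_i\).  By
\eqref{eq:density}, the density of \((d,b)\) is
\begin{equation}\label{eq:bd-density}
 n!\prod_{i=1}^n(m_i-i)_+\,e^{-d_i},\qquad
 m_i=1+\#\{1\le j\le n:b_j<d_i\}.
\end{equation}

\medskip\noindent\emph{Identification of the law.}
Sort \(D_1,\ldots,D_n\) and \(B_1,\ldots,B_n\) separately.  The density
of the result at \((d,b)\in\mathcal W\) is \(n!\prod_ie^{-d_i}\) times
the number of permutations \(\pi\) with \(b_{\pi(i)}<d_i\) for all
\(i\).  Here \(\pi\) pairs the deaths with the births, and \(n!\) counts
the labelings of the pairs.  Choose \(\pi(1),\pi(2),\ldots\) in turn.
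There are \(m_i-1\) births before \(d_i\), and \(i-1\) of them have
already been used.  So there are \(\prod_i(m_i-i)_+\) such permutations,
and the density is again \eqref{eq:bd-density}.

\medskip\noindent\emph{Recovery of the cost.}
We may therefore take \(d\) and \(b\) to be the sorted death and birth
times.  The inverse of \(\Lambda\) has slope \(1/j\) on
\((b_{j-1},b_j)\) and slope \(1/(n+1)\) beyond \(b_n\).  That is,
\[
 \Lambda^{-1}(t)=\int_0^t\frac{\dd s}{N(s)} .
\]
This gives the formula for \(\delta_n=\Lambda^{-1}(d_n)\).  The sums in
\eqref{eq:cost} are unaffected by sorting, so
\[
 M_n=\sum_{i=1}^n\{\Lambda^{-1}(D_i)-\Lambda^{-1}(B_i)\}
 =\sum_{i=1}^n\int_{B_i}^{D_i}\frac{\dd s}{N(s)}
 =\int_0^\infty\frac{A(s)}{N(s)}\dd s .\qedhere
\]
\end{proof}

\begin{remark}[A two-by-three check]\label{rem:check}
Take \(n=2\).  After the first birth, \(A/N\) equals \(1/2\) for an
exponential time of rate \(2\), which contributes an exponential of
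rate \(4\) to the integral.  The next event is a death or a birth with
equal probability.  The rest of the integral is then a sum of one or
two independent exponentials of rate \(3\), respectively.  Thus, for
\(t<3\),
\[
 \E e^{tM_2}=\frac4{4-t}\cdot\frac12
 \left\{\frac3{3-t}+\frac9{(3-t)^2}\right\}
 =\frac{6(6-t)}{(4-t)(3-t)^2}.
\]
This agrees with the function \(F^{(0)}_{2,3,2}\) computed by recursion
in \cite[Section~2.4]{Wastlund2026}.
\end{remark}

\section{The Gaussian fluctuation}\label{sec:fluct}

In this section \((M_n,\delta_n)\) is realized as the right side of
\eqref{eq:representation}.  For \(s>0\), put
\[
 p(s)=\Pp(B_1\le s)=1-e^{-s},\qquad
 r(s)=\Pp(D_1>s\mid B_1\le s)=\frac{se^{-s}}{1-e^{-s}} .
\]
We often omit the argument \(s\).  Note that
\begin{equation}\label{eq:integrals}
 \int_0^\infty r\dd s=\sum_{k\ge1}\int_0^\infty se^{-ks}\dd s=\zeta(2),
 \qquad
 c:=\int_0^\infty\frac{\sqrt{r(1-r)}}p\dd s<\infty .
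\end{equation}
Indeed, the last integrand is \(O(s^{-1/2})\) at zero and decays
exponentially at infinity.  Define
\[
 \xi_i(s)=\1_{\{B_i\le s\}}\bigl\{\1_{\{D_i>s\}}-r(s)\bigr\},\qquad
 \psi_i=\int_0^\infty\frac{\xi_i(s)}{p(s)}\dd s .
\]
We have \(\E\xi_i=0\) and \(\E\xi_i^2=pr(1-r)\).  By Minkowski's
inequality, \(\int_0^\infty|\xi_i|/p\dd s\) has \(L^2\)-norm at most
\(c\).  Thus the \(\psi_i\) are i.i.d., centered and square-integrable,
their law does not depend on \(n\), and Fubini's theorem applies to
their second moment.

\subsection{Linearizing the ratio}

\begin{lemma}[Linearization]\label{lem:linear}
As \(n\to\infty\),
\[
 \E\left|M_n-\zeta(2)-\frac1n\sum_{i=1}^n\psi_i\right|
 =O\!\left(\frac{\log n}n\right),\qquad
 \delta_n=O_{\Pp}\!\left(\frac{\log n}n\right).
\]
\end{lemma}

\begin{proof}
Fix \(s>0\).  Since \(N-1\) is binomial with parameters \(n\) and \(p\),
\begin{equation}\label{eq:inverse}
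 \E\frac1N=\int_0^1(1-p+px)^n\dd x
 =\frac{1-(1-p)^{n+1}}{(n+1)p}
 =\frac1{n+1}\sum_{k=0}^ne^{-ks}.
\end{equation}
In particular \(\E N^{-1}\le1/(np)\), and so
\begin{equation}\label{eq:chi}
 \E\frac{(np-N)^2}N=n^2p^2\,\E\frac1N-2np+(np+1)\le1 .
\end{equation}
Put \(Z=\sum_{i\le n}\xi_i=A-r(N-1)\).  Then
\begin{equation}\label{eq:expansion}
 \frac AN=r+\frac Z{np}+R-\frac rN,\qquad
 R=\frac{Z\,(np-N)}{np\,N}.
\end{equation}
The first two terms integrate to \(\zeta(2)+n^{-1}\sum_i\psi_i\).

Given \(N\), the count \(A\) is binomial with parameters \(N-1\) and
\(r\).  Hence \(\E(Z^2\mid N)\le Nr(1-r)\), and \eqref{eq:chi} gives
\(\E R^2\le r(1-r)/(np)^2\).  By Cauchy--Schwarz and
\eqref{eq:integrals},
\[
 \E\int_0^\infty|R|\dd s\le\frac cn .
\]
For the last term of \eqref{eq:expansion}, use \eqref{eq:inverse} and
bound \(r\) by one in the terms with \(k\ge1\).  With
\(\mathsf H_n=\sum_{k=1}^n1/k\), this gives
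\[
 \E\int_0^\infty\frac rN\dd s\le\frac{\zeta(2)+\mathsf H_n}{n+1},
\]
which proves the first assertion.

Since \(\Pp(D_1>t)=(1+t)e^{-t}\), a union bound shows that
\(\max_{i\le n}D_i\le2\log n\) with probability tending to one.  On that
event \(\delta_n\le\int_0^{2\log n}N^{-1}\dd s\).  By
\eqref{eq:inverse}, this integral has mean at most
\((2\log n+\mathsf H_n)/(n+1)\).  Markov's inequality proves the second
assertion.
\end{proof}

\subsection{The limiting variance}

\begin{lemma}[Variance of one individual]\label{lem:variance}
\(\E\psi_1^2=4\zeta(2)-4\zeta(3)\).
\end{lemma}

\begin{proof}
Let \(s<t\).  The variable \(\xi_1(s)\) is centered and vanishes unless
\(B_1\le s\), in which case \(\xi_1(t)=\1_{\{D_1>t\}}-r(t)\).  Therefore
\[
 \E[\xi_1(s)\xi_1(t)]=\E[\xi_1(s)\1_{\{D_1>t\}}]
 =\{1-r(s)\}\,\Pp(B_1\le s,\ D_1>t)=\{1-r(s)\}\,se^{-t}.
\]
We have \(\int_s^\infty e^{-t}/p(t)\dd t=-\log p(s)\), and also
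\((s/p)'=(1-r)/p\) and \((s\log p)'=r+\log p\).  Integrating first in
\(t\), and then by parts in \(s\), gives
\[
 \E\psi_1^2=-2\int_0^\infty\frac{1-r}p\,s\log p\dd s
 =2\int_0^\infty\frac{sr}p\dd s+2\int_0^\infty\frac{s\log p}p\dd s .
\]
The boundary term \(s^2(\log p)/p\) vanishes at both ends.  The first
integral on the right is
\[
 \int_0^\infty\frac{s^2e^{-s}}{(1-e^{-s})^2}\dd s
 =\sum_{k\ge1}k\int_0^\infty s^2e^{-ks}\dd s=2\zeta(2).
\]
In the second, substitute \(x=e^{-s}\), write
\(\frac1{x(1-x)}=\frac1x+\frac1{1-x}\), and use the symmetry
\(x\leftrightarrow1-x\).  It becomes
\[
 -\int_0^1\frac{\log x\log(1-x)}{x(1-x)}\dd x
 =-2\int_0^1\frac{\log x\log(1-x)}x\dd x
 =2\sum_{k\ge1}\frac1k\int_0^1x^{k-1}\log x\dd x,
\]
which equals \(-2\zeta(3)\).
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the classical central limit theorem to the \(\psi_i\).  With
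Proposition~\ref{prop:representation} and Lemmas~\ref{lem:linear}
and~\ref{lem:variance}, it gives
\[
 \sqrt n\{M_n-\zeta(2)\}\Longrightarrow
 \mathcal N\bigl(0,4\zeta(2)-4\zeta(3)\bigr).
\]
In particular \(M_n=O_{\Pp}(1)\).  By Lemma~\ref{lem:comparison}, both
\(C_n\) and \(C_n^{\rm exp}\) are within \(\delta_n(1+M_n)\) of \(M_n\).
By Lemma~\ref{lem:linear}, this bound is
\(O_{\Pp}(\log n/n)=o_{\Pp}(n^{-1/2})\).  Hence \(M_n\) may be replaced
by \(C_n\), or by \(C_n^{\rm exp}\), in the displayed limit.
\end{proof}

\end{document}
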